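\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\St{\mathfrak{S}}
\def\rot{\mathfrak{r}}
\def\tb{\mathfrak{tb}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[The Cauchy-Riemann strain functional]{Morse indices, maximizers and knot invariants for the Cauchy-Riemann strain functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musso and Salis proved that the closed critical curves with non-constant curvature of the strain functional for Legendrian curves in the $3$-sphere correspond to the rational points of a planar domain. We sharpen this classification. All these curves are nondegenerate saddle points, and the Morse index and nullity of every closed generic critical curve are computed. The local maxima are the homogeneous torus knots of type $(k,-k-1)$. They are also global maxima: a closed generic curve of Maslov index $\pm1$ is embedded and Legendrian isotopic to one of them, and its strain obeys a sharp bound in terms of its Thurston-Bennequin invariant. Finally, the Thurston-Bennequin invariant of a simple critical curve is expressed as a lattice point count. This confirms a conjecture of Musso and Salis.
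\end{abstract}
\maketitle

\section{Introduction}\label{intro}
This paper concerns the interplay between the contact topology of a Legendrian curve in ${\rm S}^3$ and its Cauchy-Riemann (cr) differential invariants. A Legendrian curve $\gamma$ carries a cr-invariant cubic form $a\,dt^3$, whose zeros are its {\it sextactic points}. The curve is a {\it cycle} if $a\equiv0$, and is {\it generic} if $a$ has no zeros. We always orient a generic curve so that $a>0$. It then has a natural parameter, in which $a=1$, and a single local invariant, the {\it cr-curvature} $\kappa$. The integral
$$\St(\gamma)=\int |a|^{1/3}dt$$
is the {\it total strain}. Musso \cite{M1} proved that its Euler-Lagrange system is integrable, and Calini and Ivey \cite{CI} related the deformations of Legendrian curves to the Boussinesq hierarchy. Analogous variational problems have been studied for transversal curves \cite{MN} and for curves in the Einstein universe \cite{M2}. A nonlocal cr-invariant energy of Legendrian knots was introduced in \cite{MO}.

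Our starting point is the classification of closed critical curves by Musso and Salis \cite{MS}. A critical curve is a cycle or is generic. The closed generic curves of constant curvature are all critical, and are equivalent to
\begin{equation}\label{gpq}
\gamma_{p,q}(t)=\frac{(\sqrt q\,e^{ipt},\sqrt p\,e^{-iqt})}{\sqrt{p+q}},\qquad t\in\R/2\pi\Z,\quad p,q\in\Z,\quad 0<p<q.
\end{equation}
The remaining closed generic critical curves are called {\it closed strings}. By \cite[Theorem B]{MS}, their equivalence classes correspond bijectively to the rational points of
$$\mathcal M=\{(x,y): x^2+xy+y^2<1/4,\ x>y,\ x+y>1/2\}.$$
On putting $(x-y,x+2y)=(p/n,q/n)$, these points become the triples of positive integers with $\gcd(n,p,q)=1$ and
\begin{equation}\label{range}
2p+4q>3n,\qquad 4(p^2+pq+q^2)<3n^2 .
\end{equation}
Here $n$ is the order of the symmetry group, called the {\it wave number}, and $p,-q$ are the linking numbers with the two axes of symmetry.\footnote{This is the string $|n,p,-q\rangle$ of the tables in \cite{MS}. The formulas for the characteristic numbers printed in the arXiv version differ from ours, so we derive the linking numbers again in Section \ref{closed}.} We allow multiple covers, for which the triple is multiplied by the degree.

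The classification does not tell what kind of critical points these curves are, or which Legendrian knots they represent. The first question is not treated in \cite{MS}, and the second is explored there numerically. Our three main results address both.

By the {\it index} of a closed generic critical curve we mean the Morse index of $-\St$, since that of $\St$ is infinite. The {\it nullity} is counted modulo reparameterizations.
\medskip

\noindent{\bf Theorem A.} {\it A closed string with triple $(n,p,q)$ has index
$$2n-4p-3$$
and nullity $8$. All its periodic Jacobi fields come from infinitesimal cr-transformations. The curve $\gamma_{p,q}$ has index $2\lceil n_*\rceil-4p-4$, where $n_*=2\sqrt{(p^2+pq+q^2)/3}$. Its nullity is $9$ if $n_*\in\Z$, and $7$ otherwise.}
\medskip

\noindent Thus the rational points of $\mathcal M$ label nondegenerate critical orbits, all of saddle type. The index vanishes only for the curves $\gamma_{k,k+1}$. The second result shows that these are true maximizers. It applies to all closed generic curves, critical or not. We write $\rot$ for the Maslov index and $\tb$ for the Thurston-Bennequin invariant.
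\medskip

\noindent{\bf Theorem B.} {\it Every closed generic Legendrian curve $\gamma$ has $\rot(\gamma)\le-1$. If $\rot(\gamma)=-1$, then

\noindent$\bullet$ $\gamma$ is embedded and is Legendrian isotopic to $\gamma_{k,k+1}$ for some $k\ge1$, so that $\tb(\gamma)=-k(k+1)$;

\noindent$\bullet$ the total strain satisfies
\begin{equation}\label{sharp}
\St(\gamma)\le\frac{2\pi}{3}\sqrt[3]{2-9\,\tb(\gamma)},
\end{equation}
with equality if and only if $\gamma$ is equivalent to $\gamma_{k,k+1}$.

\noindent Up to equivalence, the local maxima of $\St$ on the space of closed generic curves are exactly the curves $\gamma_{k,k+1}$.}
\medskip

\noindent In particular, a closed Legendrian curve with Maslov index $0$ has a sextactic point. So does one with Maslov index $\pm1$ that lies outside these Legendrian isotopy classes and their reverses.

A closed string can be written as $(r_1e^{i\phi_1},r_2e^{-i\phi_2})$ with $r_1,r_2>0$. Between a maximum of $\kappa$ and the next minimum, $(\phi_1,\phi_2)/\pi$ describes an open concave arc $\mathcal A$ from $(0,0)$ to $(p/n,q/n)$. Let $\Omega$ be the open lens enclosed by $\mathcal A$ and its reflection in the midpoint of the chord. Let $\Lambda$ be the lattice $\Z^2+\Z(p/n,q/n)$. The third result strengthens \cite[Theorem C]{MS}.
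\medskip

\noindent{\bf Theorem C.} {\it Let $\gamma$ be a closed string with triple $(n,p,q)$, where $\gcd(n,p,q)=1$. Then $\rot(\gamma)=p-q$, and

\noindent$\bullet$ $\gamma$ is simple if and only if $\mathcal A\cap\Lambda=\emptyset$;

\noindent$\bullet$ if $\gamma$ is simple, then $\tb(\gamma)=n\cdot\#(\Omega\cap\Lambda)-pq$;

\noindent$\bullet$ if $p$ divides $q$, then $\gamma$ is simple, it is a torus knot of type $(p,n-q)$, and $\tb(\gamma)=n(p-1)-pq$.}
\medskip

\noindent For $p=1$ we obtain an unknot with $\tb=-q$ and $\rot=\tb+1$, as conjectured on experimental grounds at the end of \cite{MS}. The formula for $\rot$ is stated there without proof. We do not decide whether every closed string is simple.
\medskip

\noindent Section \ref{prel} fixes the notation, and Section \ref{second} computes the second variation. Section \ref{closed} describes the closed critical curves and proves a monotonicity property of their periods. Theorems A, B and C are proved in Sections \ref{index}, \ref{max} and \ref{knots}, and the last section ends with examples.
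\medskip

\noindent The proof of Theorem A uses Bott's decomposition \cite{Bo} and a count of degeneracies along a monotone family, as in the Morse index theorem. The proof of Theorem B uses positive paths in the sense of Krein; see \cite{LM,He} for their theory in the symplectic group. No numerical computation is needed. We refer to \cite{Ge} for contact topology. As in \cite{MS}, the parameter $m$ of the Jacobi functions is the square of the modulus.

\section{Preliminaries}\label{prel}
\subsection{Legendrian curves}
We equip $\C^3$, with coordinates $z_0,z_1,z_2$, with the form $\langle z,w\rangle=z^*Jw$, where $J=\diag(-1,1,1)$. The map $[z]\mapsto(z_1/z_0,z_2/z_0)$ identifies the set of null lines with ${\rm S}^3$. The group ${\rm G}={\rm U}(2,1)$ acts on it by cr-transformations. Two curves are {\it equivalent} if they differ by an element of ${\rm G}$ and a reparameterization.

We recall some facts from \cite{MS,CI}. A Legendrian immersion $\gamma$ has a {\it normalized lift} $\Gamma$ to $\C^3$, for which the Gram matrix of $(\Gamma,\Gamma',\Gamma'')$ has the form
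\begin{equation}\label{gram}
\begin{pmatrix}0&0&-1\\0&1&0\\-1&0&2b\end{pmatrix}.
\end{equation}
This lift is unique up to a constant factor of modulus one. With $D=d/dt$, it satisfies
\begin{equation}\label{ode}
\mathcal D\Gamma=a\Gamma,\qquad \mathcal D=-i(D^3+2bD+b'),\qquad a={\rm Im}\langle\Gamma''',\Gamma''\rangle .
\end{equation}
Conversely, for any real functions $a,b$, a solution of (\ref{ode}) that has the Gram matrix (\ref{gram}) at one point is a normalized lift. Under an increasing change of parameter $h$, the lift becomes $(\Gamma\circ h)/h'$ and $a$ becomes $h'^3(a\circ h)$. In the natural parameter, $b=\kappa$.

\subsection{The Maslov index}
A closed curve always comes with a chosen period $T$. Its Maslov index $\rot$ is the winding number of $\det(\gamma,\gamma')$. The Legendrian condition gives $\gamma''\equiv-|\gamma'|^2\gamma$ modulo $\C\gamma'$, so
$$\det(\Gamma,\Gamma',\Gamma'')=\Gamma_0^3\det(\gamma',\gamma'')=\Gamma_0^3|\gamma'|^2\det(\gamma,\gamma').$$
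The left side is constant by (\ref{ode}). Hence
\begin{equation}\label{maslov}
\big[\arg\Gamma_0\big]_0^T=-\frac{2\pi\rot}{3},\qquad \Gamma(t+T)=\varepsilon\Gamma(t),\qquad \varepsilon=e^{-2\pi i\rot/3}.
\end{equation}

\section{The second variation of the strain}\label{second}
Consider a variation through Legendrian curves, with derivative denoted by a dot. By \cite[Section 3]{CI}, where $(k,\ell,h)=(-b,a,-w)$, there are real functions $\xi,w$ and a real constant $c$ such that
\begin{equation}\label{var}
\begin{split}
\dot\Gamma&=\xi\Gamma'-\xi'\Gamma+i\big(w\Gamma''-\tfrac12w'\Gamma'+(\tfrac16w''+\tfrac43bw+c)\Gamma\big),\\
\dot a&=\tfrac16\mathcal Pw+3a\xi'+a'\xi,\\
\dot b&=\tfrac32aw'+a'w+\xi'''+2b\xi'+b'\xi .
\end{split}
\end{equation}
Here $c$ accounts for the free factor in $\Gamma$, and $\mathcal P$ is the skew-adjoint operator
$$\mathcal P=D^5+10bD^3+15b'D^2+(9b''+16b^2)D+2(b'''+8bb').$$
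The function $\xi$ describes a reparameterization. The function $w=i\langle\Gamma,\dot\Gamma\rangle$ is, up to a nowhere zero factor, the value of the contact form on $\dot\gamma$. By the Legendrian neighborhood theorem, every periodic $w$ occurs in a variation through closed curves.

For a closed generic curve, (\ref{var}) gives
\begin{equation}\label{first}
\dot\St=-\frac1{18}\int w\,\mathcal E\,dt,\qquad \mathcal E=\mathcal P(a^{-2/3}).
\end{equation}
If $a$ is constant, the Euler-Lagrange equation $\mathcal E=0$ reads $b'''+8bb'=0$. For a solution $b$ of this equation and $\lambda>0$ we put
\begin{equation}\label{Q}
\begin{split}
\mathcal J_\lambda w&=-\mathcal P^2w+27\lambda^2(w'''+8bw')',\\
Q_\lambda(w)&=\int\Big(|\mathcal Pw|^2+27\lambda^2\big(|w''|^2-8b|w'|^2\big)\Big)dt .
\end{split}
\end{equation}

\begin{prop}\label{hess}
Suppose that $b'''+8bb'=0$.

\noindent{\rm(i)} At a closed curve with invariants $a=\lambda>0$ and $b$, we have $\ddot\St=-\lambda^{-5/3}Q_\lambda(w)/162$.

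\noindent{\rm(ii)} Let $\psi,\chi$ solve $\mathcal Dy=\lambda y$. Then $\mathcal J_\lambda(\bar\psi\chi)=0$ if $\lambda>0$, and $\mathcal P(\bar\psi\chi)=0$ if $\lambda=0$.

\noindent{\rm(iii)} If $\lambda>0$ and $b$ is not constant, these products span a space of dimension $8$.
\end{prop}

\begin{proof}
At a curve with invariants $(\lambda,b)$, $\lambda>0$, we have
$$\dot{\mathcal E}=-\tfrac23\lambda^{-5/3}\mathcal P\dot a+2\lambda^{-2/3}(\dot b''+8b\dot b)'.$$
The terms in $\xi$ cancel, because reparameterizations preserve the equation $\mathcal E=0$. Hence $\dot{\mathcal E}=\frac19\lambda^{-5/3}\mathcal J_\lambda w$, and (i) follows from (\ref{first}).

Now let $\lambda\ge0$ and $\dot\Gamma=B\Gamma$, with $B\in\mathfrak u(2,1)$. Then $\dot a=\dot b=0$. This gives $\mathcal J_\lambda w=0$ if $\lambda>0$, and $\mathcal Pw=0$ if $\lambda=0$. The functions $w=i\langle\Gamma,B\Gamma\rangle$ have the same complex span as the products $\bar\psi\chi$, which proves (ii).

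Under the hypotheses of (iii), $w=0$ forces $\xi'=0$ and then $b'\xi=0$. So $\xi=0$ and $B$ is scalar. Conversely, a scalar $B$ gives $w=0$.
\end{proof}

\noindent The index of a closed generic critical curve is therefore the maximal dimension of a space of periodic functions on which $Q_\lambda<0$. Its nullity is the dimension of the periodic kernel of $\mathcal J_\lambda$.

\section{Closed critical curves}\label{closed}
\subsection{Curves of constant curvature}
A normalized lift of $\gamma_{p,q}$ is $e^{i(q-p)t/3}(1,\gamma_{p,q})/\sqrt{pq}$. Its three frequencies are the roots of $\nu^3-2b\nu+a$, and their differences are $p,q,p+q$. Thus
\begin{equation}\label{const}
27a=(q-p)(2p+q)(p+2q),\qquad 8b=n_*^2=(p+q)^2+\tfrac13(q-p)^2 .
\end{equation}
We have $\rot=p-q$. If $\gcd(p,q)=1$, the curve is a torus knot of type $(p,-q)$. The normal to its torus lies in the contact plane, so $\tb=-pq$.

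\subsection{Strings}
By \cite{MS}, in a suitable natural parameter $s$ the curvature of a closed string is $\kappa=\frac32\mu$, where
$$\mu(s)=e_0+\ell^2\dn^2(\ell s,m),\qquad (e_0,e_1,e_2)=\tfrac{\ell^2}{3}(m-2,\,1-2m,\,m+1),$$
with $\ell>0$ and $0<m<1$. The function $\mu$ is even and has least period $\omega=2{\rm K}(m)/\ell$. It decreases from $e_2$ to $e_1$ on $[0,\omega/2]$, and
$$\mu'^2=-4R(\mu),\qquad R(E)=(E-e_0)(E-e_1)(E-e_2).$$
The closure criterion of \cite{MS} includes the condition that the momentum of the string has three distinct real eigenvalues. These eigenvalues are the numbers $-2E$ with $R(E)=1$. So, for every $\lambda\in(0,1]$, the equation $R(E)=\lambda^2$ has three roots
$$e_0<E_0<E_1<e_1<e_2<E_2,\qquad E_0+E_1+E_2=0 .$$
We keep $b=\kappa$ fixed, let $\lambda$ vary, and put
$$\psi_j(s)=|\mu-E_j|^{1/2}\exp\Big(i\lambda\int_0^s\frac{dt}{\mu-E_j}\Big),\qquad
\nu_j(\lambda)=\frac{\lambda}{2\pi}\int_0^\omega\frac{ds}{\mu-E_j}.$$
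The $\psi_j$ are Hermite's solutions of the Lam\'e equation. Differentiation gives
\begin{equation}\label{lame}
(\mu-E_j)\psi_j'=(\tfrac12\mu'+i\lambda)\psi_j,\qquad \psi_j''=-(E_j+2\mu)\psi_j,
\end{equation}
and these identities imply $\mathcal D\psi_j=\lambda\psi_j$. For $\lambda=0$ and $E_j=e_j$ they are satisfied by $\dn,\cn,\sn$, evaluated at $\ell s$. By Proposition \ref{hess}(ii),
\begin{equation}\label{kerP}
\ker\mathcal P={\rm span}\{1,\ \kappa,\ \sn\cn,\ \sn\dn,\ \cn\dn\}.
\end{equation}

\begin{lemma}\label{mono}
Put $u=\nu_1-\nu_0$ and $v=\nu_0-\nu_2$. Both tend to $1/2$ as $\lambda\to0$. On $(0,1]$, the functions $u$ and $u+v$ are strictly decreasing and $v$ is strictly increasing. Moreover,
$$\nu_0+\nu_1+\nu_2=0,\qquad 0<u<\tfrac12<v<u+v<1 .$$
\end{lemma}

\begin{proof}
Clearly $\nu_0\to0$ as $\lambda\to0$. Put $c=|R'(e_1)|$. Then $\mu-e_1\sim c(s-\omega/2)^2$ near the minimum of $\mu$, and $e_1-E_1\sim\lambda^2/c$. Since $\int_\R\lambda(cs^2+\lambda^2/c)^{-1}ds=\pi$, we get $\nu_1\to1/2$. The same argument at the maximum of $\mu$ gives $\nu_2\to-1/2$.

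For $E=E_j(\lambda)$, Taylor expansion of $R$ at $E$ yields
$$R'(E)\,\partial_\lambda\frac{\lambda}{\mu-E}=\frac{R'(E)}{\mu-E}+\frac{2R(E)}{(\mu-E)^2}=\mu-E+\Big(\frac{\mu'}{2(\mu-E)}\Big)'.$$
If $\mu_*$ denotes the mean value of $\mu$, it follows that
\begin{equation}\label{dnu}
\frac{d\nu_j}{d\lambda}=\frac{\omega}{2\pi}\,\frac{\mu_*-E_j}{R'(E_j)} .
\end{equation}
These three derivatives have signs $+,-,-$ and sum zero. So $u$ decreases, $v$ increases, and $\sum\nu_j=0$. Also $u>0$, since $0<\mu-E_1<\mu-E_0$.

It remains to treat $u+v=\nu_1-\nu_2$. By (\ref{dnu}), its derivative is negative if and only if $\mu_*-E_0$ exceeds the harmonic mean of $E_1-E_0$ and $E_2-E_0$. This says that $\mu_*>\Phi(E_0)$, where
$$\Phi(E)=E-\frac{2R'(E)}{3E}=-E+\frac{2|R'(0)|}{3E}.$$
The function $\Phi$ decreases for $E<0$, so $\Phi(E_0)<\Phi(e_0)$. The identity $\dn(z)\dn(z+{\rm K})=\sqrt{1-m}$ gives
$$(\mu(s)-e_0)(\mu(s+\omega/2)-e_0)=(e_1-e_0)(e_2-e_0).$$
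Hence $\mu_*-e_0$ is at least the geometric mean of $e_1-e_0$ and $e_2-e_0$. It is therefore at least their harmonic mean, that is, $\mu_*\ge\Phi(e_0)$.
\end{proof}

Now take $\lambda=1$ and $\Gamma_j=\psi_j/|R'(E_j)|^{1/2}$. Then $J_{jj}|\Gamma_j|^2=(E_j-\mu)/R'(E_j)$. The sums $\sum_jE_j^l/R'(E_j)$ equal $0,0,1$ for $l=0,1,2$. Together with (\ref{lame}), this gives
$$\langle\Gamma,\Gamma\rangle=\langle\Gamma,\Gamma'\rangle=\langle\Gamma,\Gamma'''\rangle=0,\qquad\langle\Gamma,\Gamma''\rangle=-1 .$$
So $\Gamma$ is a normalized lift with invariants $(1,\kappa)$, and up to equivalence the string is
\begin{equation}\label{string}
\gamma=(r_1e^{i\phi_1},r_2e^{-i\phi_2}),\qquad r_1^2=1-r_2^2=\frac{R'(E_0)}{|R'(E_1)|}\,\frac{\mu-E_1}{\mu-E_0}.
\end{equation}
The functions $\phi_1=\arg(\psi_1/\psi_0)$ and $\phi_2=\arg(\psi_0/\psi_2)$ are odd and have positive derivatives. The map $\phi=(\phi_1,\phi_2)$ satisfies
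\begin{equation}\label{quasi}
\phi(s+\omega)=\phi(s)+2\pi(u(1),v(1)).
\end{equation}
The point of $\mathcal M$ attached to $\gamma$ in \cite{MS} is $(x,y)=(\nu_1(1),\nu_0(1))$. Hence $u(1)=p/n$ and $v(1)=q/n$. The period of $\gamma$ is $n\omega$, and its linking numbers with the axes $z_1=0$ and $z_2=0$ are $p$ and $-q$. By (\ref{maslov}),
\begin{equation}\label{rstring}
\rot(\gamma)=-3n\nu_0(1)=p-q .
\end{equation}

\section{The Morse index}\label{index}
\begin{proof}[Proof of Theorem A]
There are five steps, of which the first four concern a closed string. For $\theta\in\R/\Z$, let $\mathcal H_\theta$ be the space of complex functions $w\in H^5_{\rm loc}(\R)$ such that $w(s+\omega)=e^{2\pi i\theta}w(s)$. We consider $Q_\lambda$ on $\mathcal H_\theta$, with $b=\kappa$ and with the integral taken over $[0,\omega]$. Let $i(\theta)$ be the index of $Q_1$ on $\mathcal H_\theta$. Put $\mathcal L=-D^2-8\kappa$, so that $\mathcal L\kappa'=0$.
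\smallskip

\noindent{\bf Step I.} {\it For $\theta\ne0$ and $0<\lambda\le1$, the nullity of $Q_\lambda$ on $\mathcal H_\theta$ is the number of entries of the list}
\begin{equation}\label{list}
\pm u(\lambda),\quad\pm v(\lambda),\quad\pm(u+v)(\lambda)
\end{equation}
{\it that are congruent to $\theta$ modulo $\Z$.}

Since $\mathcal P1=0$, we can write $\mathcal P=\mathcal TD$. Then
$$\mathcal J_\lambda=-D\mathcal KD,\qquad \mathcal K=\mathcal T^*\mathcal T+27\lambda^2\mathcal L .$$
For $\theta\ne0$, the operator $D$ is bijective on the smooth elements of $\mathcal H_\theta$. So the nullity equals $\dim(\ker\mathcal K\cap\mathcal H_\theta)$.

By Proposition \ref{hess}(iii), the only linear relation among the nine products $\bar\psi_j\psi_l$ is the one expressing that the lift is null. It involves only the terms with $j=l$. Hence the six products with $j\ne l$ are independent. Their Floquet exponents are the numbers (\ref{list}), none of which is an integer. Their derivatives are therefore six independent solutions of $\mathcal Kf=0$. By (\ref{kerP}), $\kappa'$ is a seventh solution, with multiplier $1$.

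The operator $\mathcal K$ is monic of order $8$ and has no term of order $7$. So the product of its multipliers is $1$, and the eighth multiplier is $1$ as well. This proves the claim.
\smallskip

\noindent{\bf Step II.} {\it For $\theta\ne0$,}
\begin{equation}\label{itheta}
i(\theta)=\#\Big\{t\in\theta+\Z:\ \frac pn<|t|<\frac qn\ \text{ or }\ \frac{p+q}n<|t|<1\Big\}.
\end{equation}

Suppose first that $\theta\ne1/2$. By (\ref{kerP}), $\mathcal P$ is injective on $\mathcal H_\theta$, so $\|\mathcal Pw\|_{L^2}$ is an equivalent Hilbert norm. For this norm, $Q_\lambda$ is represented by $1+\lambda^2C$, where $C$ is compact, self-adjoint and independent of $\lambda$. The index of $Q_1$ is the number of eigenvalues of $C$ below $-1$. This is the sum of the nullities of $Q_\lambda$ over $0<\lambda<1$.

By Lemma \ref{mono}, the functions $u$, $v$ and $u+v$ map $(0,1)$ bijectively onto $(p/n,1/2)$, $(1/2,q/n)$ and $((p+q)/n,1)$. Step I now gives (\ref{itheta}).

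At $\theta=1/2$ the form $Q_1$ is nondegenerate, by Step I. Multiplication by $e^{-2\pi i\theta s/\omega}$ identifies $\mathcal H_\theta$ with $\mathcal H_0$. We obtain a continuous family of forms, each a compact perturbation of a coercive one. Thus $i(\theta)$ is constant near $1/2$, and so is the right side of (\ref{itheta}).
\smallskip

\noindent{\bf Step III.} {\it On $\mathcal H_0$, the form $Q_1$ has index $1$ and nullity $2$.}

Since $\kappa$ is even, the even and the odd functions are $Q_1$-orthogonal. We have
$$Q_1(w)=\|\mathcal Pw\|^2_{L^2}+27(\mathcal Lw',w')_{L^2}.$$
If $w$ is even, then $w'$ vanishes at $0$ and $\omega/2$. The function $\kappa'$ has no zeros between these points, so it is the Dirichlet ground state of $\mathcal L$ on $[0,\omega/2]$. Thus $Q_1(w)\ge0$. In view of (\ref{kerP}), equality holds exactly on the span of $1$ and $\kappa$.

If $w$ is odd, then $w'$ satisfies Neumann conditions on $[0,\omega/2]$. Put $d=\dn(\ell s,m)$ and $c=2-m$. Then $d''=\ell^2(cd-2d^3)$ and
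\begin{equation}\label{dn}
\ell^{-2}\mathcal Ld=3cd-10d^3,\qquad \ell^{-2}\mathcal L(d^3)=6(1-m)d-5cd^3 .
\end{equation}
On the span of $d$ and $d^3$, the determinant of $\ell^{-2}\mathcal L$ is $-15m^2<0$. So this span contains a Neumann eigenfunction with positive eigenvalue. As $d$ is positive and monotone on $[0,\omega/2]$, this eigenfunction has at most one zero there. By Sturm's theorem, the second Neumann eigenvalue is positive. Hence $Q_1$ is positive definite on a subspace of codimension one of the odd functions.

Now take $w=d'$, a multiple of $\sn\cn$. Then $\mathcal Pw=0$, and (\ref{dn}) gives $\mathcal Ld''=3m^2\ell^4d$. Therefore
$$Q_1(d')=81m^2\ell^4\int_0^\omega dd''\,ds=-81m^2\ell^4\int_0^\omega d'^2\,ds<0 .$$
It follows that $Q_1$ has index $1$ and no kernel on the odd functions.
\smallskip

\noindent{\bf Step IV.} The complex functions of period $n\omega$ form the $Q_1$-orthogonal sum of the spaces $\mathcal H_{j/n}$, $0\le j<n$. By Steps II and III, the index of the string is
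$$1+2(q-p-1)+2(n-p-q-1)=2n-4p-3 .$$
By Steps I and III, its nullity is $6+2=8$. By Proposition \ref{hess}, the infinitesimal cr-transformations account for the whole kernel.
\smallskip

\noindent{\bf Step V.} For $\gamma_{p,q}$ we have $\mathcal P=D(D^2+2b)(D^2+8b)$, and $Q_a$ is diagonal in the Fourier basis. The squared differences of the roots of $\nu^3-2b\nu+a$ are the roots of $(z-2b)^2(z-8b)+27a^2$. Hence
\[\begin{split}
\frac1{2\pi}Q_a(e^{ijt})&=j^2(j^2-8b)\big((j^2-2b)^2(j^2-8b)+27a^2\big)\\
&=j^2(j^2-p^2)(j^2-q^2)(j^2-(p+q)^2)(j^2-n_*^2).
\end{split}\]
Since $n_*>p+q$, the index is
\begin{equation}\label{indconst}
2(q-p-1)+2(\lceil n_*\rceil-p-q-1)=2\lceil n_*\rceil-4p-4 .
\end{equation}
The integer zeros of the symbol give the stated nullity.
\end{proof}

\begin{remark}\label{values}
For a string put $r=q-p$ and $e=n-p-q$. Conditions (\ref{range}) become $r>3e$ and $3(n-e)^2+r^2<3n^2$. So $e\ge1$ and $r\ge4$, and the index $2(r+e)-3$ is at least $7$. Taking $e=1$ and $p$ large shows that every odd number $\ge7$ is the index of infinitely many closed strings. A closed string is determined, up to equivalence, by its wave number, its Maslov index and its Morse index. By (\ref{const}), the index (\ref{indconst}) vanishes if and only if $q=p+1$.
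\end{remark}

\section{The maximizers}\label{max}
\subsection{Increasing paths}
For a piecewise smooth path $h$ in ${\rm G}$, the matrix $H_h=ih^*Jh'$ is Hermitian, and its kernel is that of $h'$.

\begin{defn}
The path $h$ is {\it increasing} if $H_h\ge0$ and there is no vector $z\ne0$ such that $h(t)z$ is constant on an interval.
\end{defn}

\noindent We have $H_{gh}=h^*H_gh+H_h$, and $H_{\bar h^{-1}}$ is congruent to $\overline{H_h}$. So increasing paths remain increasing under products, concatenation, multiplication by constants, and $h\mapsto\bar h^{-1}$. The model is
$$Z(t)=\diag(e^{2it/3},e^{-it/3},e^{-it/3}),\qquad H_Z>0,\qquad Z(2\pi)=\eta^2,\quad \eta=e^{-i\pi/3}.$$
For $h\in{\rm G}$ put $X=\bar\eta h-\eta$ and $Y=J(1-h)$. These matrices have no common kernel. Direct multiplication gives
\begin{equation}\label{XY}
X^*Y=Y^*X,\qquad X^*Y'-Y^*X'=\sqrt3\,H_h .
\end{equation}
When $X$ is invertible, the {\it Cayley transform} $A(h)=YX^{-1}$ is Hermitian, and
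\begin{equation}\label{cayley}
A'=\sqrt3\,(X^{-1})^*H_hX^{-1},\qquad h=(1+\bar\eta JA)^{-1}(1+\eta JA).
\end{equation}
If $A\ge0$, then $JA$ has real spectrum. So every $A\ge0$ is the Cayley transform of an element of ${\rm G}$.

If $A>0$, we can diagonalize the forms $A$ and $J$ simultaneously. In a pseudo-orthonormal basis whose first vector is timelike, (\ref{cayley}) then gives
\begin{equation}\label{elliptic}
h=\diag(e^{2\pi ix_0},e^{-2\pi ix_1},e^{-2\pi ix_2}),\qquad 0<x_0<\tfrac23,\quad 0<x_1,x_2<\tfrac13 .
\end{equation}
The first eigenvalue differs from the other two, so such an $h$ has no null eigenvector.

\begin{lemma}\label{short}
Let $h:[0,T]\to{\rm G}$ be increasing, and homotopic with fixed endpoints to $t\mapsto Z(2\pi rt/T)$, where $r\in\Z$. Then $r\ge1$. If $r=1$, then $A(h(t))$ is defined for $t<T$, and
$$A(h(t))-A(h(s))>0\qquad\text{for }0\le s<t<T .$$
\end{lemma}

\begin{proof}
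By (\ref{XY}), the matrix $N=X-iY$ is invertible, $W=(X+iY)N^{-1}$ is unitary, and
$$-iW^*W'=2\sqrt3\,(N^{-1})^*H_hN^{-1}\ge0 .$$
So the eigenvalues of $W$ have continuous nondecreasing arguments $\varphi_1,\varphi_2,\varphi_3$, starting from $0$. The sum $\sum\varphi_j(T)$ is positive. It is the variation of $\arg\det W$, so it can be computed on the model path, where it has the sign of $r$. Hence $r\ge1$.

Let $r=1$. The diagonal entries of $A(Z(t))$ increase from $0$ to $+\infty$ on $[0,2\pi)$, so $\sum\varphi_j(T)=3\pi$. Since $W(T)=-1$, each $\varphi_j(T)$ is a positive odd multiple of $\pi$. Thus $0\le\varphi_j\le\pi$ throughout.

In particular $W+i=(1+i)(X+Y)N^{-1}$ is invertible. So the Hermitian matrix $K=(Y-X)(X+Y)^{-1}$ is defined on $[0,T]$. We have $K(0)=-1$ and $K(T)=1$, and $K'\ge0$ by (\ref{XY}).

Suppose that $(K(t)-K(s))y=0$ for some $s<t$. Then $Ky$ is constant on $[s,t]$. For $z=(X+Y)^{-1}y$, the vectors $Xz$ and $Yz$ are then constant, and hence so are $z$ and $hz$. As $h$ is increasing, $y=0$. Thus $K(s)<K(t)<1$ for $s<t<T$. The lemma follows from $1-K=2X(X+Y)^{-1}$ and $A=2(1-K)^{-1}-1$.
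\end{proof}

\subsection{The proof of Theorem B}
\begin{proof}
Let $\gamma$ be closed and generic, with period $T$, and put $r=-\rot(\gamma)$. The proof has five steps and a conclusion.
\smallskip

\noindent{\bf Step I.} {\it The sign of the Maslov index.} Let $F=(\Gamma,\Gamma',\Gamma'')$. Since (\ref{gram}) is real, we may apply an element of ${\rm G}$ and assume that $F(0)$ is real. Let $V$ be the real solution of $\mathcal DV=0$ with the same initial data as $\Gamma$, and put $F_0=(V,V',V'')$. The path $g=FF_0^{-1}$ lies in ${\rm G}$ and starts at $1$. It satisfies $gV=\Gamma$ and $gV'=\Gamma'$. From (\ref{ode}) we get
\begin{equation}\label{g}
g^{-1}g'z=-ia\langle V,z\rangle V,\qquad z^*H_gz=a|\langle V,z\rangle|^2 .
\end{equation}
The values of $V$ on any interval span $\C^3$, so $g$ is increasing.

Hence $S=g\bar g^{-1}=F\bar F^{-1}$ is increasing too. It lies in ${\rm SU}(2,1)$, and by (\ref{maslov}) it joins $1$ to $\varepsilon^2=Z(2\pi r)$. The group ${\rm SU}(2,1)$ retracts onto ${\rm S}({\rm U}(1)\times{\rm U}(2))$. So the homotopy class of $S$ is determined by its endpoints and by the variation of $\arg S_{00}$.

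We have $S\bar\Gamma=\Gamma$ and $|S_{01}|^2+|S_{02}|^2<|S_{00}|^2$. Since $\Gamma$ is null, $\Gamma_0/(S_{00}\bar\Gamma_0)$ has positive real part. It equals $1$ at both ends. By (\ref{maslov}), $\arg S_{00}$ varies by $4\pi r/3$, as it does for the model path. Lemma \ref{short} applies and gives $r\ge1$.

From now on $r=1$, so that $\varepsilon=e^{2\pi i/3}$.
\smallskip

\noindent{\bf Step II.} {\it A parameter in which $b$ is constant.} Consider the path $g$ followed by
\begin{equation}\label{tail}
t\mapsto g(T)\bar g(t)^{-1},\qquad 0\le t\le T.
\end{equation}
This concatenation is increasing and homotopic to $S$. By Lemma \ref{short}, $A(g(t))$ is defined on $[0,T]$ and $A(g(T))>0$.

We have $V(t+T)=MV(t)$ for some $M\in{\rm SO}_0(2,1)$, and $g(T)=\varepsilon M^{-1}$. By (\ref{elliptic}), $M$ has an eigenvalue of modulus one with argument in $(2\pi/3,4\pi/3)$. So $M$ is conjugate to a rotation by such an angle. After a transformation in ${\rm O}(2,1)$, we have $[V]=[1:\cos\vartheta:\sin\vartheta]$ with $\vartheta(0)=0$, $\vartheta'>0$ and $\vartheta(t+T)=\vartheta(t)+2\pi\rho$. Here
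$$\beta:=k+\tfrac13<\rho<k+\tfrac23=:\alpha$$
for an integer $k\ge0$. We take $\vartheta/\rho$ as the new parameter, which only reparameterizes the path $g$. Then
$$T=2\pi,\qquad V=\rho^{-1}(1,\cos\rho t,\sin\rho t),\qquad 2b=\rho^2 .$$
We put $x_1=\rho-\beta$ and $x_2=\alpha-\rho$. Both are positive, and $x_1+x_2=1/3$.
\smallskip

\noindent{\bf Step III.} {\it The Legendrian knot type.} Let $g_*(t)$ have the matrix $\diag(e^{it/3},e^{-ix_1t},e^{-ix_2t})$ in the coordinates $z_0$, $(z_1+iz_2)/\sqrt2$, $(z_1-iz_2)/\sqrt2$. Then $H_{g_*}>0$, the transform $A(g_*(t))$ is defined on $[0,2\pi]$, and $g_*(2\pi)=\varepsilon M^{-1}=g(2\pi)$. For $0\le\tau\le1$, define $g_\tau$ on $[0,2\pi]$ by
$$A(g_\tau)=(1-\tau)A(g)+\tau A(g_*).$$
Extend it to $\R$ by $g_\tau(t+2\pi)=\varepsilon g_\tau(t)M^{-1}$. Then $g_0=g$, and $H_{g_\tau}>0$ for $\tau>0$, by (\ref{cayley}). The closed curves $\gamma_\tau=[g_\tau V]$ join $\gamma$ to a curve which, in the above coordinates, is
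$$\gamma_1(t)=(e^{ikt},e^{-i(k+1)t})/\sqrt2 .$$

We claim that each $\gamma_\tau$ is simple. The path $S_\tau=g_\tau\bar g_\tau^{-1}$ is increasing, and $S_\tau(t+2\pi)=\varepsilon^2S_\tau(t)$. For any $s$, the path $S_\tau(s)^{-1}S_\tau(s+\cdot)$ on $[0,2\pi]$ is homotopic to $S$, as one sees by moving $s$ and $\tau$ to $0$. By Lemma \ref{short} and (\ref{elliptic}), $S_\tau(s)^{-1}S_\tau(t)$ has no null eigenvector when $s<t<s+2\pi$. But if $z=g_\tau(s)V(s)=c\,g_\tau(t)V(t)$, then
$$S_\tau(s)\bar z=z,\qquad S_\tau(t)\bar z=(\bar c/c)z,$$
because $V$ is real. So $\bar z$ would be such an eigenvector. This proves the claim.

Let $\sigma=[V]$, a real great circle of ${\rm S}^3$. Along $\gamma_\tau$ we consider the image of $i\sigma'(t)$ under the differential of $g_\tau(t)$. This is a periodic, nowhere zero vector field in the contact planes. For $\tau=0$ it is $i\gamma'$, the contact framing. For $\tau=1$ it is normal to the Clifford torus containing $\gamma_1$. For $\tau>0$ we have
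$$i\langle g_\tau V,(g_\tau V)'\rangle=V^*H_{g_\tau}V>0,$$
so $\gamma_\tau$ is transverse to the contact planes and the field is a framing.

For $\tau>0$ there may be a corner at $t=0$, but both one-sided velocities lie on the same side of the contact plane. Thus, for all $\tau\in[0,1]$, every convex combination of them is independent of the field, and the corner can be rounded uniformly in $\tau$. We obtain an isotopy of framed knots. Hence $\gamma$ is a torus knot of type $(k,-k-1)$ with $\tb(\gamma)=-k(k+1)$.

If $k=0$, then $\gamma$ is an unknot with $\tb=0$. This contradicts Bennequin's inequality $\tb+|\rot|\le-1$ for unknots \cite{Be}. So $k\ge1$. Legendrian unknots and torus knots are determined up to Legendrian isotopy by their knot type, $\tb$ and $\rot$ \cite{EF,EH}. Therefore $\gamma$ is Legendrian isotopic to $\gamma_{k,k+1}$.
\smallskip

\noindent{\bf Step IV.} {\it For $0<\lambda<1$, the equation $\mathcal Dy=\lambda ay$ has no nonzero solution with $y(t+2\pi)=\varepsilon y(t)$.}

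Let $g^\lambda$ solve (\ref{g}) with $\lambda a$ in place of $a$, and with $g^\lambda(0)=1$. The components of $g^\lambda V$ are a basis of solutions of $\mathcal Dy=\lambda ay$, with monodromy $g^\lambda(2\pi)M$. So we must show that $g^\lambda(2\pi)-g(2\pi)$ is invertible.

For the path $h(\lambda)=g^\lambda(2\pi)$, $0\le\lambda\le1$, variation of constants gives
$$z^*H_hz=\int_0^{2\pi}a\,\big|\langle g^\lambda(t)V(t),h(\lambda)z\rangle\big|^2dt>0\qquad(z\ne0).$$
This path is homotopic to $g|_{[0,2\pi]}$, because $g^\lambda(t)=1$ if $\lambda=0$ or $t=0$. We apply Lemma \ref{short} to $h$ followed by (\ref{tail}), and obtain $A(h(1))>A(h(\lambda))$. If $h(\lambda)z=h(1)z$, the vectors $Xz$ and $Yz$ are the same for both elements. Then $A(h(1))-A(h(\lambda))$ annihilates $Xz$, so $z=0$.
\smallskip

\noindent{\bf Step V.} {\it The inequality.} On functions with $y(t+2\pi)=\varepsilon y(t)$, the operator $\mathcal D$ has eigenfunctions $e^{i\nu t}$, $\nu\in\frac13+\Z$. The eigenvalues are $P(\nu)=\nu(\rho^2-\nu^2)\ne0$. By Step IV, the compact self-adjoint operator $a^{1/2}\mathcal D^{-1}a^{1/2}$ is at most $1$. Write $a=\sum a_je^{ijt}$. Testing on $a^{1/2}e^{i\nu t}$ gives
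$$\sum_j\frac{|a_j|^2}{P(\nu+j)}\le a_0 .$$
We add these inequalities for $\nu=\frac13,\beta,-\alpha$, and use $|a_j|=|a_{-j}|$:
\begin{equation}\label{test}
\sum_jd_j|a_j|^2\le3a_0,\qquad d_j=\frac12\sum_{\nu}\Big(\frac1{P(\nu+j)}+\frac1{P(\nu-j)}\Big).
\end{equation}
The three values of $\nu$ have sum zero. So the three positive numbers $P(\nu)$ have sum $-\sum\nu^3=\alpha\beta$, whatever the value of $\rho$. Hence
\begin{equation}\label{d0}
d_0\ge9/(\alpha\beta).
\end{equation}

Next we bound the negative parts of the other $d_j$. Put
$$f_j(x)=\frac12\Big(\frac1{x+j}+\frac1{x-j}\Big)=\frac{x}{x^2-j^2}.$$
The expansion $2\rho^2/P(x)=2/x-1/(x-\rho)-1/(x+\rho)$ gives
\[\begin{split}
2\rho^2d_j={}&\big[2f_j(\tfrac13)+f_j(x_1)+f_j(x_2)\big]+\big[f_j(\alpha+\rho)-f_j(\beta+\rho)\big]\\
&+2\big[f_j(\beta)-f_j(\alpha)\big]+\big[f_j(\rho-\tfrac13)-f_j(\rho+\tfrac13)\big].
\end{split}\]
The last two brackets are positive, because $f_j$ decreases on $(k,k+1)$. For $j=0$, the first bracket is at least $18$ and the second exceeds $-1$. Thus $2\rho^2d_0>17$.

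For $j\ne0$, the first bracket is at least $-1/(j^2-\frac19)\ge-9/(8j^2)$. The second equals
$$-\frac16\sum_{l=2k+1\pm j}\frac1{(l+x_1)(l-x_2)} .$$
Here the denominator is negative for $l=0$, and is at least $2l^2/3$ for $l\ne0$. As $j$ varies, each $l$ occurs at most twice. Consequently
$$2\rho^2\sum_{j\ne0}\max(-d_j,0)\le\frac{3\pi^2}8+\frac{\pi^2}6<\frac{17}3<\frac{2\rho^2d_0}{3}.$$
Let $\delta=\max_{j\ne0}|a_j|/a_0$. Since $a$ is positive and continuous, $\delta<1$. By (\ref{test}) and (\ref{d0}),
\begin{equation}\label{a0}
a_0(1-\delta^2/3)\le3/d_0\le\alpha\beta/3 .
\end{equation}

Choose $j\ne0$ and $t_0$ so that the mean value of $a\cos j(t-t_0)$ is $\delta a_0$. Put $\chi=1-\delta\cos j(t-t_0)$. The mean values of $a\chi$ and $1/\chi$ are $a_0(1-\delta^2)$ and $(1-\delta^2)^{-1/2}$. By the H\"older and Cauchy-Schwarz inequalities and (\ref{a0}),
$$\Big(\frac{\St(\gamma)}{2\pi}\Big)^3\le\Big(\frac1{2\pi}\int_0^{2\pi}a^{1/2}dt\Big)^2\le a_0\sqrt{1-\delta^2}\le a_0\Big(1-\frac{\delta^2}3\Big)\le\frac{\alpha\beta}3 .$$
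Since $9\alpha\beta=2+9k(k+1)=2-9\,\tb(\gamma)$, this is (\ref{sharp}).

Equality forces $\delta=0$. Then $a$ and $b$ are constant, so $\gamma$ is equivalent to some $\gamma_{p,q}$. The values of $\rot$ and $\tb$ give $(p,q)=(k,k+1)$. Conversely, this curve attains equality by (\ref{const}).
\smallskip

\noindent{\bf Conclusion.} A closed Legendrian curve that is $C^\infty$-close to $\gamma_{k,k+1}$ is generic and has the same $\rot$ and $\tb$. So $\gamma_{k,k+1}$ is a local maximum, by (\ref{sharp}). Conversely, a local maximum is critical and has index zero. By Remark \ref{values}, it is equivalent to some $\gamma_{k,k+1}$.
\end{proof}

\begin{remark}
By (\ref{const}), every knot $\gamma_{p,q}$ satisfies $\St=\frac{2\pi}3\sqrt[3]{|\rot|(2\rot^2-9\,\tb)}$. One might expect this expression to bound the strain of all generic knots. This fails for every value $|\rot|\ge2$. Indeed, $\gamma_{p,q}$ then has positive index, so a small deformation increases its strain without changing its Legendrian isotopy class.
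\end{remark}

\section{Strings as Legendrian knots}\label{knots}
\subsection{The proof of Theorem C}
\begin{proof}
The Maslov index was computed in (\ref{rstring}). We use the model (\ref{string}) and put ${\bf e}=(p/n,q/n)$. Off the two axes, $\phi_1$, $\phi_2$ and $y=r_1^2/r_2^2$ are coordinates in which the contact planes are given by $d\phi_2=y\,d\phi_1$. So $\phi$, taken modulo $2\pi\Z^2$, is the front of $\gamma$, and $y$ is its slope. By (\ref{string}), $y$ is a strictly increasing function of $\mu$. In particular, $\mathcal A=\{\phi(s)/\pi:0<s<\omega/2\}$ is a strictly concave graph. The proof has three steps.
\smallskip

\noindent{\bf Step I.} {\it Double points.} Put $\Delta(s,t)=(\phi(s)-\phi(t))/2\pi$. The Jacobian of $\Delta$ vanishes exactly when $y(s)=y(t)$, that is, on the lines $s\pm t\in\omega\Z$. Moreover, $\gamma(s)=\gamma(t)$ if and only if $(s,t)$ lies on these lines and $\Delta(s,t)\in\Z^2$.

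By (\ref{quasi}), $\Delta=j{\bf e}$ on the line $s-t=j\omega$. This lies in $\Z^2$ only if $n$ divides $j$. Since $\phi$ is odd, the remaining points of the lines are mapped onto $\pm\mathcal A+\Z{\bf e}$. Hence $\gamma$ is simple if and only if $\mathcal A\cap\Lambda=\emptyset$.
\smallskip

\noindent{\bf Step II.} {\it The Thurston-Bennequin invariant.} Let $\gamma$ be simple. The lines cut the plane into the open squares
$$\Sigma_{j,l}=\{j\omega<s-t<(j+1)\omega,\ \ l\omega<s+t<(l+1)\omega\}.$$
The map $\Delta$ collapses two opposite sides of $\Sigma_{0,0}$ to $0$ and ${\bf e}$. It maps the other two bijectively onto $\mathcal A$ and ${\bf e}-\mathcal A$. So its degree on $\Sigma_{0,0}$ is $\pm1$ over $\Omega$, and $0$ outside $\overline\Omega$. Its Jacobian has a constant nonzero sign on this square, so it maps the square bijectively onto $\Omega$. By (\ref{quasi}) and the identity $\Delta(-t,-s)=\Delta(s,t)$, it maps each $\Sigma_{j,l}$ bijectively onto $\Omega+j{\bf e}$.

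For each $j$ modulo $n$, the torus $(\R/n\omega\Z)^2$ contains $2n$ squares. Also, $\Lambda$ is the disjoint union of the sets $\Z^2-j{\bf e}$, $0\le j<n$. So there are $2n\cdot\#(\Omega\cap\Lambda)$ ordered pairs $s\ne t$ with $\Delta(s,t)\in\Z^2$. Counted as pairs of branches, the front has $n\cdot\#(\Omega\cap\Lambda)$ crossings. All are positive, since $\phi_1$ increases along both branches.

The invariant $\tb$ is the linking number of $\gamma$ with a copy pushed slightly in the $y$ direction. We keep pushing until a torus $y={\rm const}$ separates the two curves. The copy passes through $\gamma$ once for each crossing, and each passage lowers the linking number by one. At the end the linking number is $-pq$. This proves the formula.
\smallskip

\noindent{\bf Step III.} {\it The case $q=cp$, with $c\in\Z$.} The linear form $(t_1,t_2)\mapsto t_2-ct_1$ takes integer values on $\Lambda$. Its absolute value is at most $q/n<1$ on the rectangle $[0,p/n]\times[0,q/n]$, which contains $\overline\Omega$. So all lattice points of $\overline\Omega$ lie on the chord, and $\gamma$ is simple. Since $\gcd(n,p)=1$, the lattice points in $\Omega$ are $(j/n,cj/n)$, $0<j<p$. Hence $\tb=n(p-1)-pq$.

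Regard $f=\phi_2-c\phi_1$ as a function of $\phi_1$. It is odd, has period $2\pi p/n$, and satisfies $|f|<\pi$. It is positive and strictly concave on the first half period. Therefore, during one period, $(f,f')=(\phi_2-c\phi_1,\,y-c)$ runs once along a Jordan curve around the origin.

It follows that $\gamma$ lies on the boundary of a tubular neighborhood of the unknot $\gamma_{1,c}$. It winds $p$ times along this unknot, and $n$ times around it relative to the contact framing. The latter winding is positive, as are the crossings. Since $\tb(\gamma_{1,c})=-c$, the string is a torus knot of type $(p,n-cp)=(p,n-q)$.
\end{proof}

\begin{remark}
The Legendrian isotopy class of any simple string can be recovered from $(n,p,q)$ and the finite set $\Omega\cap\Lambda$. Take any smooth graph of positive slope, invariant under the point reflections in $\Z{\bf e}$ and strictly concave between $0$ and ${\bf e}$. Suppose that this arc avoids $\Lambda$ and that its lens contains the same lattice points as $\Omega$. Linear interpolation with $\phi/\pi$ preserves these properties. By the argument of Step I, it lifts to a Legendrian isotopy.
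\end{remark}

\subsection{Examples}
In each of the six strings tabulated in \cite{MS}, $p$ divides $q$. Theorems A and C give the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$(n,p,q)$&$\ind$&$\rot$&$\tb$&knot type\\
\hline
$(7,1,5)$&$7$&$-4$&$-5$&unknot\\
$(8,1,6)$&$9$&$-5$&$-6$&unknot\\
$(9,1,7)$&$11$&$-6$&$-7$&unknot\\
$(9,2,6)$&$7$&$-4$&$-3$&${\rm T}(2,3)$\\
$(13,3,9)$&$11$&$-6$&$-1$&${\rm T}(3,4)$\\
$(21,5,15)$&$19$&$-10$&$9$&${\rm T}(5,6)$\\
\hline
\end{tabular}
\end{center}
The values of $\rot$ and $\tb$, and the first five knot types, agree with those found numerically in \cite{MS}. The last knot is listed in the arXiv version as a $(7,5)$ torus knot; Theorem C corrects this entry.

\begin{thebibliography}{MO}
\bibitem[Be]{Be} D. Bennequin, {\it Entrelacements et \'equations de Pfaff}, Ast\'erisque {\bf 107--108} (1983), 87--161.
\bibitem[Bo]{Bo} R. Bott, {\it On the iteration of closed geodesics and the Sturm intersection theory}, Comm. Pure Appl. Math. {\bf 9} (1956), 171--206.
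\bibitem[CI]{CI} A. Calini and T. Ivey, {\it Integrable geometric flows for curves in pseudoconformal $S^3$}, J. Geom. Phys. {\bf 166} (2021), 104249; arXiv:1908.02722.
\bibitem[EF]{EF} Y. Eliashberg and M. Fraser, {\it Topologically trivial Legendrian knots}, J. Symplectic Geom. {\bf 7} (2009), 77--127.
\bibitem[EH]{EH} J. B. Etnyre and K. Honda, {\it Knots and contact geometry I: torus knots and the figure eight knot}, J. Symplectic Geom. {\bf 1} (2001), 63--120.
\bibitem[Ge]{Ge} H. Geiges, {\it An introduction to contact topology}, Cambridge University Press, 2008.
\bibitem[He]{He} J. Hedicke, {\it A causal characterisation of ${\rm Sp}^+_{\rm ell}(2n)$}, arXiv:2211.03707.
\bibitem[LM]{LM} F. Lalonde and D. McDuff, {\it Positive paths in the linear symplectic group}, arXiv:dg-ga/9606006.
\bibitem[MO]{MO} Y. Matsumoto and J. O'Hara, {\it CR-invariant energy of Legendrian knots in the Heisenberg group}, arXiv:2604.25713.
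\bibitem[M1]{M1} E. Musso, {\it Liouville integrability of a variational problem for Legendrian curves in the three-dimensional sphere}, in: Selected topics in Cauchy-Riemann geometry, Quad. Mat. {\bf 9}, 2001.
\bibitem[M2]{M2} E. Musso, {\it Integrability and closed spacelike extremals of conformal arclength in the Einstein universe}, arXiv:2611.34354.
\bibitem[MN]{MN} E. Musso and L. Nicolodi, {\it On the total CR twist of transversal curves in the 3-sphere}, SIGMA {\bf 19} (2023), 101.
\bibitem[MS]{MS} E. Musso and F. Salis, {\it The Cauchy-Riemann strain functional for Legendrian curves in the 3-sphere}, Ann. Mat. Pura Appl. {\bf 199} (2020), doi:10.1007/s10231-020-00974-7; arXiv:2003.01713.
\end{thebibliography}
\end{document}
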